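\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title{Valuatively log canonical singularities deform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\newcommand{\rd}[1]{\lfloor{#1}\rfloor}
\newcommand{\ru}[1]{\lceil{#1}\rceil}

\begin{document}

\begin{abstract}
We establish inversion of adjunction for valuative log canonicity along a
Cartier divisor, with no $\bQ$-Gorenstein hypothesis on either side, and show
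that this condition is open in flat families of normal varieties.
\end{abstract}

\maketitle

All varieties are defined over $\bC$.
Let $X$ be a normal variety of dimension $n$.
By an \textit{$m$-form} on $X$ we mean a rational section of
$(\Omega_X^n)^{\otimes m}$, where $m\ge1$.
For a non-zero $m$-form $\eta$ and a prime divisor $E$ over $X$, put
\[
\ell_E(\eta):=1+\frac1m\ord_E\eta .
\]
Thus $\ell_E(\eta)\ge0$ means that $\eta$ has at worst a logarithmic pole
along $E$.
For an effective $\bR$-divisor $\Delta$, let
$\cR_m(X,\Delta):=\cO_X(mK_X+\rd{m\Delta})$ be the sheaf of $m$-forms $\eta$
with $\dv\eta+m\Delta\ge0$.
A \textit{graded sequence} $\fa_\bullet$ consists of non-zero ideal sheaves
$\fa_p$, $p\ge1$, with $\fa_p\fa_q\subset\fa_{p+q}$,
and its order along $E$ is $\ord_E\fa_\bullet:=\inf_p(\ord_E\fa_p)/p$.
The triple $(X,\Delta,\fa_\bullet)$ is \textit{valuatively log canonical}
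at a point $x$ if
\[
\ell_E(\eta)\ge\ord_E\fa_\bullet
\]
for all $m$, all non-zero $\eta\in\cR_m(X,\Delta)_x$,
and all $E$ whose centre contains $x$.
We omit $\Delta$ and $\fa_\bullet$ when they are trivial.

When $K_X+\Delta$ is $\bQ$-Cartier, this is ordinary log canonicity.
In general it is the condition studied by Sato and Takagi \cite{ST23},
based on the relative canonical divisor $K_Y+f^*(-K_X)$ of
de Fernex and Hacon \cite{dFH09}.
It is much weaker than the existence of a log canonical boundary.
For instance, let $X$ be the cone over a polarised manifold $(V,L)$ of positive
dimension, and $E$ the divisor over the vertex which defines the grading.
The sections of $\cR_m(X)$ of weight $j$ form $H^0(V,mK_V+jL)$ and have
$\ell_E=j/m$.
Hence $X$ is valuatively log canonical exactly when $V$ is not of general type.

Let $S$ be a reduced divisor with normalisation $S^\nu$, and $B$ an effective
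$\bR$-divisor sharing no component with $S$.
The \textit{different} $B^\nu$ on $S^\nu$ makes sense without any Cartier
condition \cite[Chapter 16]{K+92}.
Indeed, localise $X$ at a point of codimension two and resolve it by $Z\to X$ so
that the strict transform of $S$ is regular, hence equal to $S^\nu$.
There is a unique $\bR$-divisor $B_Z$ which pushes forward to $B$ and makes
$K_Z+S^\nu+B_Z$ numerically trivial over $X$.
Then $B^\nu:=B_Z|_{S^\nu}$.

Our result is the following inversion of adjunction.
Neither $K_X+S+B$ nor $K_{S^\nu}+B^\nu$ is assumed to be $\bR$-Cartier, and
$\fa_\bullet$ need not be finitely generated.

\begin{theorem}
Let $X$ be a normal variety and $S$ a reduced Cartier divisor on $X$.
Let $B$ be an effective $\bR$-divisor and $\fa_\bullet$ a graded sequence, such
that no component of $S$ lies in the support of $B$ or in the zero locus of
$\fa_1$.
If $(S^\nu,B^\nu,\fa_\bullet\cO_{S^\nu})$ is valuatively log canonical, then
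$(X,S+B,\fa_\bullet)$ is valuatively log canonical at every point of $S$.
\end{theorem}

\begin{corollary}
Let $\pi\colon X\to T$ be a flat morphism of schemes of finite type over $\bC$
with normal fibres.
Then the closed points $x\in X$ at which the fibre $X_{\pi(x)}$ is valuatively
log canonical form a Zariski open set.
\end{corollary}

A deformation of a log canonical singularity need not be $\bQ$-Gorenstein, so
the usual inversion of adjunction \cite{K07} does not apply to it.
Esnault and Viehweg \cite{EV85} nevertheless showed that log terminal surface
singularities deform.
An isolated singularity is valuatively log canonical when all its plurigenera
$\delta_m$ vanish, and Ishii \cite{I86} proved that these are upper
semi-continuous.
The closest earlier work is that of Sato and Takagi \cite{ST23}.
They proved inversion of adjunction for valuatively klt singularities, and they
showed that semi log canonicity passes from a special fibre to a
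$\bQ$-Gorenstein generic fibre.
As far as I know, the valuatively log canonical counterpart of their inversion
of adjunction has remained open. The theorem supplies it.

The proof has two parts.
First we lift a form from $S$ over and over by the vanishing theorem, gaining
one order along a bad divisor each time.
This iteration is Kawakita's \cite{K07}, and the weight $1-1/m$ with which we run
it is taken from the $L^{2/m}$ extension theorem of Berndtsson and P\u{a}un
\cite{BP10}.
The lifting works only after multiplication by a fixed function $g$, and we do
not assume that $\bigoplus_m\cR_m(X,S+B)$ is finitely generated.
The second part is a dimension count which shows that the factor $g$ is harmless.

\medskip

For a section $\eta$ of $\cR_m(X,S+B)$, let $\rho(\eta)$ be its Poincar\'e
residue.
It is an $m$-form, possibly zero, on each component of $S^\nu$.

\begin{lemma}\label{lem:res}
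$\rho(\eta)$ is a section of $\cR_m(S^\nu,B^\nu)$.
\end{lemma}

\begin{proof}
Let $\eta\ne0$.
On the surface $Z$ above, $\dv\eta+m(S^\nu+B_Z)$ is numerically trivial over $X$
and has effective push-forward.
It is therefore effective by the negativity lemma.
On a component of $S^\nu$ where $\rho(\eta)\ne0$, it restricts to
$\dv\rho(\eta)+mB^\nu$.
\end{proof}

The theorem is clear for $n=1$.
Let $n\ge2$, and suppose that its hypothesis holds but its conclusion fails.
After shrinking, $X$ is affine and $S=\dv t$ for a regular function $t$.
Put $R_m:=H^0(X,\cR_m(X,S+B))$.
The kernel of $\rho$ on $R_m$ is $tR_m$.
There are a closed point $x\in S$, a prime divisor $E$ over $X$ whose centre
contains $x$, and a non-zero $\zeta\in R_{m_0}$ such that
\[
\ell_E(\zeta)<\ord_E\fa_\bullet .
\]

We may assume that the centre of $E$ is $x$.
To see this, realise $E$ as a smooth divisor on a resolution, and take
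coordinates $z_1,\ldots,z_n$ with $E=\{z_1=0\}$ at a point of $E$ over $x$.
Let $E_a$ be the exceptional divisor of the blow-up with weights
$(a,1,\ldots,1)$.
Then $\ell_{E_a}(\zeta)=a\ell_E(\zeta)+O(1)$ as $a\to\infty$, while
$\ord_{E_a}\fa_\bullet\ge a\ord_E\fa_\bullet$.
So we can replace $E$ by $E_a$ for a large $a$.

Put $\beta:=\ord_E\fa_\bullet$ and $b:=\ru\beta$.
Enlarging $\fa_p$ to the ideal of all functions with $\ord_E\ge p\beta$ preserves
both $\beta$ and the hypothesis on $S^\nu$.
Hence we may assume that $\fa_p\supset\fm^{bp}$, where $\fm$ is the ideal of $x$.
Fix a rational number $0<\lambda<1$ with $\ell_E(\zeta)<\lambda\beta$, and define
an $\cO(X)$-submodule of $R_m$ by
\[
G_m:=\{\xi\in R_m\mid \xi=0\ \text{or}\ \ell_E(\xi)>\lambda\beta\}.
\]

We need to control poles at infinity.
Embed $X$ as a closed subvariety of $\bA^N$ with $x$ at the origin, and let
$\bar X$ be the closure of the graph of $t$ in $\bP^N\times\bA^1$.
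Take a projective resolution $Y\to\bar X$, and let $H$ be the pull-back of the
hyperplane at infinity.
It is nef and big over $\bA^1$.
Let $S_Y$ be the strict transform of the closure of $S$.
Let $D$ be the reduced divisor formed by the exceptional divisors, the strict
transform of $B$ and the components of $H$.
We choose $Y$ so that $S_Y$ is smooth and $S_Y+D$ has simple normal crossings.
Note that $S_Y$ is projective.

Extend $\fa_p$ to $\bar X$ by the unit ideal away from $x$.
On $X$ it is generated by polynomials of degree at most $bp$, among which we may
take all monomials of degree $bp$.
Thus $\fa_p\cO_Y(bpH)$ is globally generated.
For an integer $j\ge0$, define the $\bC[t]$-module
\[
W_m^j:=\{\eta\in R_m\mid \ord_F\eta\ge-j\ord_FH
\ \text{for every component $F$ of $H$ on $Y$}\}.
\]
Choose $g\in\cO(X)$ which vanishes on the image of $(D\cap S_Y)\setminus H$ but
on no component of $S$.
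Then choose an integer $c>0$ with $\ord_Ft\le c\ord_FH$ and
$\ord_Fg\ge1-c\ord_FH$ for every component $F$ of $H$.
For all $m$ and $j$ we have
\begin{equation}\label{eq:c}
W_m^j\cap tR_m\subset tW_m^{j+c},\qquad
gW_m^j\subset W_m^{j+c},
\end{equation}
and on $S_Y$ we have
\begin{equation}\label{eq:g}
\dv(g|_{S_Y})+cH|_{S_Y}\ge D|_{S_Y}.
\end{equation}

The purpose of $g$ is to make the inequality in our hypothesis strict.

\begin{lemma}\label{lem:strict}
Let $\eta\in W_m^j$ and $\theta:=\rho(g\eta)$.
\begin{enumerate}
\item
$\rho(\eta)\in H^0(S_Y,mK_{S_Y}+(mD+jH)|_{S_Y})$.
\item
There is an integer $p\ge1$ such that
\[
\ell_C(\theta)+\frac{j+c}{m}\ord_CH>\frac\lambda p\ord_C\fa_p
\]
for every prime divisor $C$ over a component of $S_Y$ on which $\theta\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the components where $\rho(\eta)\ne0$.
Let $C$ be a prime divisor on $S_Y$.
If $C\not\subset D$, then $\rho(\eta)$ is regular along $C$.
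If $C$ lies in a component $F$ of $H$, then it lies in no other component of $D$,
so $\ord_C\rho(\eta)\ge\ord_F\eta\ge-j\ord_CH$.
In the remaining case $C$ has a centre on $S^\nu$, and Lemma~\ref{lem:res} and
the hypothesis give $\ord_C\rho(\eta)\ge-m$.
This proves (1).

For (2), denote the left side by $h(C)$, and let $A(C)>0$ be the log discrepancy
of $C$ with respect to $S_Y$.
By (1) and \eqref{eq:g}, the divisor $\dv\theta+((m-1)D+(j+c)H)|_{S_Y}$ is
effective.
As $D|_{S_Y}$ has simple normal crossings, $\ord_CD\le A(C)$. Hence
\[
h(C)\ge A(C)-\Bigl(1-\frac1m\Bigr)\ord_CD\ge\frac{A(C)}m .
\]
Put $\fb_\bullet:=\fa_\bullet\cO_{S_Y}$.
We also have $h(C)\ge\ord_C\fb_\bullet$.
This follows from the hypothesis if $C$ has a centre on $S^\nu$, and otherwise the
right side is zero.

Take an integer $q\ge m/(1-\lambda)$.
The asymptotic multiplier ideal $\cJ$ of $\fb_\bullet$ with exponent $q$ equals
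$\cJ(\fb_p^{q/p})$ for a sufficiently divisible $p$, and it satisfies
$\fb_{qr}\subset\cJ^r$ for all $r$ by \cite{ELS01}.
Therefore
\[
\frac qp\ord_C\fb_p-A(C)<\ord_C\cJ\le q\ord_C\fb_\bullet
\]
for every $C$. It follows that
\[
\frac\lambda p\ord_C\fb_p
\le\lambda\Bigl(\ord_C\fb_\bullet+\frac{A(C)}q\Bigr)
\le\lambda(2-\lambda)h(C)<h(C).\qedhere
\]
\end{proof}

Now let $j\ge bm$ and $\eta\in W_m^j$, and suppose that $\theta=\rho(g\eta)$ is
not identically zero.
Fix $p$ as in Lemma~\ref{lem:strict}.
To any $\xi\in W_m^{j+c}$ with $\rho(\xi)=\theta$ we attach the following data.

\begin{enumerate}
\item
Take a projective resolution $Y'\to Y$ on which $E$ appears and
$\fa_p\cO_{Y'}=\cO_{Y'}(-F_p)$ is invertible.
We require that the supports of $\dv\xi$, of $F_p$, of the pull-back $H'$ of $H$
and of the strict transform of $S_Y$ together have simple normal crossings.
\item
Let $S'$ be the strict transform of the union of those components of $S_Y$ on
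which $\theta\ne0$.
It is smooth.
Write $\dv\xi=-mS'+P$ on $Y'$.
Then $P$ has no component in common with $S'$, and $P|_{S'}=\dv\theta$.
\item
Put
\[
\Gamma:=\frac\lambda pF_p-\frac{j+c}mH',\qquad
\Theta:=\Bigl(1-\frac1m\Bigr)P+\Gamma .
\]
\end{enumerate}

We use the Kawamata--Viehweg vanishing theorem \cite[Theorem 1-2-3]{KMM87} in
this form: if $Y'$ is smooth and projective over an affine base, and $L$ is a
relatively nef and big $\bQ$-divisor whose fractional part has simple normal
crossing support, then $H^1(Y',K_{Y'}+\ru L)=0$.

\begin{lemma}\label{lem:lift}
$g\rho(W_m^j)\subset\rho(W_m^{j+c}\cap G_m)$ whenever $j\ge bm$.
\end{lemma}

\begin{proof}
Keep the notation above. The divisor
\[
-\Gamma=\frac\lambda p(bpH'-F_p)+\Bigl(\frac{j+c}m-\lambda b\Bigr)H'
\]
is nef and big over $\bA^1$.
Since $P\sim m(K_{Y'}+S')$, the divisor $L:=(m-1)(K_{Y'}+S')-\Theta$ is
$\bQ$-linearly equivalent to $-\Gamma$.
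Moreover $K_{Y'}+\ru L=m(K_{Y'}+S')-\rd\Theta-S'$.
The vanishing theorem thus shows that
\[
H^0(Y',m(K_{Y'}+S')-\rd\Theta)\to H^0(S',mK_{S'}-\rd\Theta|_{S'})
\]
is surjective.

The coefficient of a prime divisor $C$ in $(P-\Theta)|_{S'}$ is
$\ell_C(\theta)-1-\ord_C\Gamma$, which exceeds $-1$ by Lemma~\ref{lem:strict}.
Rounding commutes with restriction to $S'$ because the crossings are normal.
Hence $\dv\theta-\rd\Theta|_{S'}=\ru{P-\Theta}|_{S'}$ is effective.
We obtain an $m$-form $\xi'$ with residue $\theta$ on $S'$ and
\[
\dv\xi'\ge-mS'+\rd\Theta .
\]

Let $F$ be a prime divisor on $X$ whose strict transform is not in $S'$.
Then $\ord_F\Gamma=0$.
So if $\ord_F\xi\ge-a$ for an integer $a\ge0$, then $\ord_F\xi'\ge-a$ as well.
This gives $\xi'\in R_m$.
Taking $a=m-1$, it also shows that $\xi'$ has residue zero wherever $\theta$ is
identically zero, so $\rho(\xi')=\theta$.
If $F$ is a component of $H$ on $Y$, then $\ord_F\xi\ge-(j+c)\ord_FH$ implies
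$\ord_F\Theta\ge-(j+c)\ord_FH$.
Thus $\xi'\in W_m^{j+c}$.
Finally $\ord_E\Gamma\ge\lambda\beta$, whence
\[
\ord_E\xi'\ge\ord_E\xi+\rd{1+\lambda\beta-\ell_E(\xi)}.
\]
If $\xi\notin G_m$, the right side is at least $\ord_E\xi+1$.
Starting from $\xi=g\eta$ and replacing $\xi$ by $\xi'$ repeatedly, we reach an
element of $W_m^{j+c}\cap G_m$ with residue $\theta$ in finitely many steps.
\end{proof}

We turn to the dimension count.
Let $Q_m:=R_m/G_m$, and let $Q_m^j\subset Q_m$ be the image of $W_m^j$.
As $X$ is affine, there is a $1$-form $\omega$ in our sense with
$\dv\omega+S+B\le0$ on $X$, and then $R_m\subset\cO(X)\omega^m$.
Fix a positive integer $a>\lambda\beta-\ell_E(\omega)$.
Since $E$ has centre $x$, we have $R_m\cap\fm^{am}\omega^m\subset G_m$.
This and Lemma~\ref{lem:strict}(1) give a constant $\kappa$, independent of $m$
and $j$, such that
\begin{equation}\label{eq:growth}
\dim Q_m\le\kappa m^n,\qquad
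r_m^j:=\dim\rho(W_m^j)\le\kappa(m+j)^{n-1}.
\end{equation}
The next two lemmas bound $\mu_m^j:=\dim Q_m^j/tQ_m^j$ from above and from below.

\begin{lemma}\label{lem:upper}
If $j\ge bm+c$, then
\[
\mu_m^j\le(r_m^j-r_m^{j-c})+(\dim Q_m^{j+c}-\dim Q_m^j).
\]
\end{lemma}

\begin{proof}
Let $I$ be the image of $W_m^j\cap tR_m$ in $Q_m$.
Then $tQ_m^j\subset I\subset Q_m^j$ and
\[
Q_m^j/I\simeq\rho(W_m^j)/\rho(W_m^j\cap G_m).
\]
Multiplication by $g$ is injective on residues, so Lemma~\ref{lem:lift} gives
$\dim Q_m^j/I\le r_m^j-r_m^{j-c}$.
By \eqref{eq:c}, $I/tQ_m^j$ is contained in $tQ_m^{j+c}/tQ_m^j$, which is a
quotient of $Q_m^{j+c}/Q_m^j$.
\end{proof}

\begin{lemma}\label{lem:lower}
There are positive integers $m_1$ and $j_1\ge bm_1$ such that
$\mu_{km_1}^j\ge k^{n-1}/(n-1)!$ for all $k\ge1$ and $j\ge kj_1$.
\end{lemma}

\begin{proof}
Lift a transcendence basis of $\bC(E)$ and clear denominators.
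We obtain $u_0,\ldots,u_{n-1}\in\cO(X)$, all of the same order along $E$, such
that $u_1/u_0,\ldots,u_{n-1}/u_0$ restrict to algebraically independent functions
on $E$.
Put $\zeta_i:=u_i\zeta^e$, with $e$ so large that $\ell_E(\zeta_0)<\lambda\beta$.
Set $m_1:=em_0$ and choose $j_1\ge bm_1$ with $\zeta_i\in W_{m_1}^{j_1}$ for all
$i$.

Let $U\subset W_{km_1}^j$ be the space of homogeneous polynomials of degree $k$
in the $\zeta_i$.
It has dimension $\binom{k+n-1}{n-1}$, and each of its non-zero elements has
order exactly $k\ord_E\zeta_0$ along $E$.
Since $\ord_Et>0$, every element of $t\,\bC[t]U+G_{km_1}$ has larger order.
Hence $U$ injects into $M/tM$, where $M\subset Q_{km_1}^j$ is the image of
$\bC[t]U$.
An endomorphism of a finite-dimensional space has kernel and cokernel of equal
dimension, so
\[
\dim U\le\dim\ker(t|_M)\le\dim\ker(t|_{Q_{km_1}^j})=\mu_{km_1}^j.\qedhere
\]
\end{proof}

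The theorem now follows by summation.
Fix a positive integer $s$, put $m=km_1$, and add the inequalities of
Lemma~\ref{lem:upper} for $j=kj_1+ic$ with $i=1,\ldots,sk$.
Both differences telescope.
By Lemma~\ref{lem:lower} and \eqref{eq:growth},
\[
\frac{sk^n}{(n-1)!}\le\kappa(m_1+j_1+sc)^{n-1}k^{n-1}+\kappa m_1^nk^n .
\]
Letting $k\to\infty$ gives $s\le(n-1)!\,\kappa m_1^n$.
This is a contradiction because $s$ is arbitrary. \qed

\medskip

It remains to deduce the corollary.
The definition of valuative log canonicity involves all $m$ at once, so
constructibility needs an argument.
We use three known facts about volumes on smooth projective varieties.

\begin{enumerate}
\item[(a)]
The volume is of class $C^1$ on the big cone \cite[Theorem A]{BFJ09}.
\item[(b)]
If $L$ is big, $F$ is effective and $\vol(L+F)=\vol(L)$, then
$H^0(m(L+F))=H^0(mL)$ for all $m\ge1$ \cite[Theorem B]{FKL16}.
\item[(c)]
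Let $Y\to T$ be a projective morphism of smooth varieties, and $\Delta$ a
$\bQ$-divisor with coefficients in $[0,1]$ such that $(Y,\Delta)$ has simple
normal crossings over $T$.
Then $\vol(K_{Y_\tau}+\Delta_\tau)$ is independent of $\tau\in T$
\cite[Theorem 1.8]{HMX13}.
\end{enumerate}

We discard the earlier notation.
Let $V$ be a normal projective variety of dimension $n$, and $f\colon Y\to V$ a
projective log resolution with reduced exceptional divisor $D$.
Let $H$ be the pull-back of a very ample divisor, and put $L_c:=K_Y+D+cH$.
Call a component $F$ of $D$ \textit{active} if, for some positive integer $c$ with
$L_c$ big, the function $s\mapsto\vol(L_c+sF)$ has positive derivative at $0$.

\begin{lemma}\label{lem:active}
The locus where $V$ is not valuatively log canonical is the union of the images
of the active components. In particular it is closed.
\end{lemma}

\begin{proof}
If $F$ is active, then $\vol(L_c+F)>\vol(L_c)$.
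So some section of $m(L_c+F)$ does not come from $mL_c$.
Near any point of $f(F)$, it defines a section of $\cR_m(V)$ with $\ell_F<0$.

Conversely, let $D_x$ be the sum of the components of $D$ whose images contain
$x$, and suppose that none of them is active.
Let $L_c$ be big.
By (a), the function $s\mapsto\vol(L_c+sD_x)^{1/n}$ has derivative zero at $0$.
It is concave and non-decreasing, hence constant for $s\ge0$.
A given $\eta\in\cR_m(V)_x$ lies in the stalk of
$f_*\cO_Y(m(K_Y+D+sD_x))$ for some integer $s\ge0$.
For large $c$, the sheaf $f_*\cO_Y(m(L_c+sD_x))$ is globally generated, and by
(b) all its global sections come from $mL_c$.
Thus $\eta$ is a section of $m(K_Y+D)$ over a neighbourhood of $x$.
As $(Y,D)$ is log canonical, $\ell_E(\eta)\ge0$ for every $E$ whose centre
contains $x$.
\end{proof}

Let $\Sigma\subset X$ be the complement of the set of closed points in the
corollary.
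We first show that $\Sigma$ is constructible.
By Noetherian induction we may take $T$ smooth and irreducible, shrink it, and
replace it by finite covers.
We may also take $X$ affine, with irreducible fibres.
We can then arrange the following.
The variety $X$ is open in a projective family $\bar X\to T$ of normal varieties.
There is a log resolution $f\colon Y\to\bar X$, with reduced exceptional divisor
$D$, such that $(Y,D)$ has simple normal crossings over $T$ and induces on each
fibre a log resolution with exceptional divisor $D_\tau$.
Each component $F$ of $D$ has irreducible fibres and satisfies
$f(F)_\tau=f(F_\tau)$.

Let $H$ be the pull-back of a very ample divisor on $\bar X$.
Near any given fibre, a general member of $|cH|$ together with $D$ has simple
normal crossings over $T$.
By (c), the volume of $(L_c-sF)|_{Y_\tau}$ is therefore independent of $\tau$ for
all integers $c\ge1$ and all rational $s\in[0,1]$.
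By (a), these volumes decide whether $F_\tau$ is active, so this does not depend
on $\tau$.
Lemma~\ref{lem:active} now shows that $\Sigma$ is a union of sets
$f(F)\cap X$, as required.

Finally, suppose that a point $x\notin\Sigma$ lies in the closure of $\Sigma$.
Since $\Sigma$ is constructible, there is a smooth curve mapping to $X$ through
$x$ whose general point maps into $\Sigma$.
Change the base to this curve.
Then $T$ is a smooth curve, $X$ is normal, and a section through $x$ lies
generically in $\Sigma$.

The fibre $S$ through $x$ is a normal Cartier divisor.
Hence $X$ is smooth at the points of codimension one of $S$, and the different is
zero.
By Lemma~\ref{lem:active}, applied to a compactification, $S$ is valuatively log
canonical near $x$.
By the theorem, so is $(X,S)$ at $x$, and hence so is $X$.
Applying Lemma~\ref{lem:active} again, we see that $X$ is valuatively log
canonical on an affine neighbourhood $U$ of $x$.

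For very general $\tau$, a fixed log resolution of $U$ restricts to one of
$U_\tau$, and $\cR_m(U)|_{U_\tau}$ is reflexive for every $m$, hence equal to
$\cR_m(U_\tau)$.
Each section of $\cR_m(U_\tau)$ is then the restriction of a form with
logarithmic poles on the resolution, so it has logarithmic poles itself.
Thus $U_\tau$ does not meet $\Sigma$, which contradicts the choice of the section.
Therefore $\Sigma$ is closed, and the corollary follows. \qed

\begin{thebibliography}{99}
\bibitem{BP10}
B. Berndtsson and M. P\u{a}un,
Bergman kernels and subadjunction,
arXiv:1002.4145.
\bibitem{BFJ09}
S. Boucksom, C. Favre and M. Jonsson,
Differentiability of volumes of divisors and a problem of Teissier,
J. Algebraic Geom.\ \textbf{18} (2009), 279--308.
\bibitem{dFH09}
T. de Fernex and C. D. Hacon,
Singularities on normal varieties,
Compos.\ Math.\ \textbf{145} (2009), 393--414.
\bibitem{ELS01}
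L. Ein, R. Lazarsfeld and K. E. Smith,
Uniform bounds and symbolic powers on smooth varieties,
Invent.\ Math.\ \textbf{144} (2001), 241--252.
\bibitem{EV85}
H. Esnault and E. Viehweg,
Two dimensional quotient singularities deform to quotient singularities,
Math.\ Ann.\ \textbf{271} (1985), 439--449.
\bibitem{FKL16}
M. Fulger, J. Koll\'ar and B. Lehmann,
Volume and Hilbert function of $\bR$-divisors,
Michigan Math.\ J. \textbf{65} (2016), 371--387.
\bibitem{HMX13}
C. D. Hacon, J. McKernan and C. Xu,
On the birational automorphisms of varieties of general type,
Ann.\ of Math.\ (2) \textbf{177} (2013), 1077--1111.
\bibitem{I86}
S. Ishii,
Small deformations of normal singularities,
Math.\ Ann.\ \textbf{275} (1986), 139--148.
\bibitem{K07}
M. Kawakita,
Inversion of adjunction on log canonicity,
Invent.\ Math.\ \textbf{167} (2007), 129--133.
\bibitem{KMM87}
Y. Kawamata, K. Matsuda and K. Matsuki,
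Introduction to the minimal model problem,
Adv.\ Stud.\ Pure Math.\ \textbf{10} (1987), 283--360.
\bibitem{K+92}
J. Koll\'ar et al.,
\textit{Flips and abundance for algebraic threefolds},
Ast\'erisque \textbf{211} (1992).
\bibitem{ST23}
K. Sato and S. Takagi,
Deformations of log terminal and semi log canonical singularities,
Forum Math.\ Sigma \textbf{11} (2023); arXiv:2204.04400.
\end{thebibliography}

\end{document}
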